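\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Finiteness, torsion indices and formal group laws}
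\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a twisted flag variety over a field of characteristic zero. By theorems of Quillen and Panin, $K_0(X)$ is free of finite rank. We prove a converse: the oriented cohomology theory attached to a formal group law is finitely generated on all twisted flag varieties if and only if the law has height at most one at every prime. For quadrics defined by forms in $I^{n+1}$, $n\ge 2$, the exact condition is height less than $n$ at the prime $2$. We then fix the group instead of the theory and show that finite generation for complete flags is decided by the torsion index. This is done for all split simple adjoint groups, and for all split simple simply connected groups except $\Spin_{11}$ and $\Spin_{12}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
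%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G$ be a split semisimple group and let $X$ be a {\em twisted flag variety}, that is, the twist of a flag variety $G/P$ by a $G$-torsor. The Grothendieck group $K_0(X)$ is free of finite rank by the work of Quillen \cite{Qu} and Panin \cite{Pa}. The Chow ring $\CH(X)$, in contrast, often has torsion. For complete flags this torsion is killed by Grothendieck's {\em torsion index} of $G$.

Bounds for its annihilator in a fixed codimension were obtained in \cite{BNZ} and \cite{BZZ} from the {\em exponents} of the Weyl group action. Malag\'on-L\'opez, Zainoulline and Zhong \cite{MZZ} then defined exponents for any {\em formal group law} (f.g.l.). Their aim was to estimate the torsion in an arbitrary {\em oriented cohomology theory} (o.c.t.) of a twisted flag variety.

A bound for the annihilator leaves open whether the torsion is finitely generated. Karpenko and Merkurjev \cite{KM90} found a $5$-dimensional quadric for which $\CH^4$ is not. In the other direction, Sechin and Semenov \cite{SS} proved that the Morava $K(m)$-motive of a quadric is split when the form lies in the power $I^{m+2}$ of the fundamental ideal, and deduced finiteness in small codimensions.

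Here we determine for which theories, and for which groups, finite generation holds. Let $F$ be a f.g.l.\ over a ring $R$ and let $\hh=\Omega\otimes_\LL R$ be the corresponding o.c.t. We prove the following.
\begin{itemize}
\item[(A)] {\em The $R$-module $\hh(X)$ is finitely generated for all twisted flag varieties $X$ if and only if $F$ has height at most one at every prime} (Theorem~\ref{thm:height}). Thus the only such theories are the forms of $K_0$.
\item[(B)] {\em For $n\ge 2$, the module $\hh(Q)$ is finitely generated for all quadrics $Q$ given by forms in $I^{n+1}$ if and only if $F$ has height less than $n$ at $2$} (Theorem~\ref{thm:quadrics}). So finite generation fails as soon as one leaves the range of Sechin and Semenov.
\item[(C)] {\em Let $G$ be simple with torsion index $t$. If $G$ is adjoint, the $p$-primary torsion in the Chow rings of all twisted complete flag varieties of $G$ is finite if and only if $p^2\nmid t$ for odd $p$, or $8\nmid t$ for $p=2$. If $G$ is simply connected and not $\Spin_{11}$ or $\Spin_{12}$, the condition is $p^2\nmid t$} (Theorem~\ref{thm:groups}). The same conditions govern finite generation of all $p$-local theories at once.
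\end{itemize}
In particular, triviality of the Tits algebras does not restore finiteness. The cobordism and the second Morava $K$-theory of a twisted flag variety of $\Spin_m$, $m\ge 13$, or of $E_8$ need not be finitely generated (Corollary~\ref{cor:spin}).

The main new tool is the following. If a finite diagonalizable subgroup $\mu$ of a connected group acts on a variety, the normalizer of $\mu$ acts on the cohomology of the twist by the generic $\mu$-torsor. We show that a nontrivial action produces infinitely many independent classes over a larger field. For a generic sum of two Pfister forms, the cohomology has the tensor square of a Landweber ideal as a quotient, and the normalizer exchanges the two factors.

This ideal comes from the computation of Vishik and Yagita \cite{VY}; products of Rost motives were also studied by Yagita \cite{Ya}. Our examples with nontrivial Tits algebras follow Merkurjev's method \cite{Me95} for showing that the Brown--Gersten--Quillen spectral sequence need not degenerate. It rests on the failure of a norm principle in the spirit of \cite{STW}. We also note that the necessity in (A) at the prime $2$ can be obtained by combining \cite{KM90} with Sechin's comparison of Morava $K$-theory and Chow groups \cite{Se}.

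Section~\ref{sec:families} contains notation and lemmas on families. Section~\ref{sec:twists} gives two criteria for infinite generation. Quadrics are treated in Section~\ref{sec:quadrics} and Tits algebras in Section~\ref{sec:tits}. The last section goes through the root systems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented cohomology of families}\label{sec:families}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section fixes notation and compares the cohomology of a family with that of its fibres.

\medskip

All fields have characteristic $0$ and all varieties are quasi-projective. A bar denotes base change to an algebraic closure. By an o.c.t.\ we always mean a free theory $\hh(X)=\Omega(X)\otimes_\LL R$, where $\Omega$ is algebraic cobordism and $\LL\to R$ classifies a f.g.l.\ $F$ over a commutative ring $R$.

We use the following facts from \cite{LM}. The theory $\hh$ is homotopy invariant and has a right exact localization sequence. It commutes with unions of base fields, and its value on a generic fibre is the colimit over open subsets of the base. For a smooth connected $X$, the module $\hh(X)$ is generated by resolutions of closed subvarieties, and the restriction $\hh(X)\to R$ to the generic point has nilpotent kernel. The additive and multiplicative laws over $\Z$ give $\CH$ and $K_0$. Moreover, an isomorphism of laws over $R$ induces an isomorphism of the $R$-algebras $\hh(X)$, compatible with pull-backs \cite[\S6]{Vi19}.

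\begin{definition}
For a prime $p$ let $v_i\in\LL$ be the coefficient of $x^{p^i}$ in the $p$-series of the universal f.g.l. The {\em Landweber ideal} $I(p,n)$ is generated by the regular sequence $p,v_1,\ldots,v_{n-1}$. We say that $F$ has {\em height less than $n$ at $p$} if $I(p,n)R=R$.
\end{definition}

If this condition fails, then $I(p,n)$ vanishes in some residue field $\kappa$ of $R$. To see that $\hh(X)$ is not finitely generated it suffices to show that $\Omega(X)\otimes_\LL\kappa$ has infinite dimension.

\begin{remark}\label{rem:finite}
Write $\Ch=\CH/p$. For a twisted flag variety $X$ the kernel of $\CH(X)\to\CH(\bar X)$ is killed by the degree of a splitting field. Hence $\Ch(X)$ is finite if and only if the $p$-primary torsion of $\CH(X)$ is finite, if and only if $\CH(X)_{(p)}$ is finitely generated. By the graded Nakayama lemma this holds if and only if $\hh(X)$ is finitely generated whenever $R$ is a $\Z_{(p)}$-algebra.
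\end{remark}

The first lemma is the usual specialization argument.

\begin{lemma}\label{lem:spec}
Let $f\colon\cX\to Z$ be a smooth morphism to a smooth connected variety. If $\xi\in\hh(\cX)$ vanishes on the generic fibre, then it vanishes on every fibre.
\end{lemma}

\begin{proof}
Using a regular system of parameters and induction, we reduce to the fibre over the generic point of a smooth divisor $D$. After shrinking $Z$, the divisor $D$ is principal and $\xi=i_*\eta$, where $i\colon f^{-1}(D)\to\cX$. The normal bundle of $i$ is trivial, so $i^*\xi=i^*i_*\eta=0$.
\end{proof}

\begin{lemma}\label{lem:homog}
Let $S=\Gm^r$ act on a smooth variety $\cX$, and let $f\colon \cX\to S$ satisfy $f(sx)=s^e f(x)$ for some $e\ge1$. Then restriction from $\cX$ to the generic fibre of $f$ is an isomorphism on $\hh$.
\end{lemma}

\begin{proof}
Treating one coordinate at a time, we may assume $r=1$. The map $f$ is smooth. By localization it suffices to show that push-forward from the fibre $\cX_c$ over a closed point $c$ is zero. The inclusion of this fibre factors as
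\[
\{1\}\times\cX_c\longrightarrow\Gm\times\cX_c\longrightarrow\cX .
\]
The second map is given by the action. It is finite, being a base change of $\Gm\times c\to\Gm$, $(s,c)\mapsto s^ec$. Push-forward along the first map is zero, since the class of a point in $\hh(\Gm)$ is zero.
\end{proof}

We call a motive {\em split} if it is a finite sum of Tate motives. The next lemma is a standard d\'evissage (cf.\ \cite{VZ}).

\begin{lemma}\label{lem:LH}
Let $Q$ be smooth and projective, let $Y$ be smooth and connected, and suppose that the $\hh$-motive of $Q$ is split over the function field of $Y$. Then there are classes $e_1,\ldots,e_N\in\hh(Q\times Y)$ which form a basis of $\hh(Q\times Y')$ over $\hh(Y')$ for every smooth variety $Y'$ mapping to $Y$.
\end{lemma}

\begin{proof}
Choose $e_i,e_i'\in\hh(Q\times Y)$ which restrict to dual bases on the generic fibre, so that $\sum e_i'\times e_i$ is the diagonal there. By Lemma~\ref{lem:spec} the latter holds over every point of $Y$. Hence the $e_i$ generate the cohomology of every fibre of $Q\times Y'\to Y'$.

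Consider a class pushed forward from $Q\times Z$, where $Z\subset Y'$ is closed and integral. Over the generic point of $Z$ it equals $\sum r_ie_i$ with $r_i\in R$. Subtracting $\sum r_ie_i\cdot[\tilde Z]$, where $\tilde Z$ is a resolution of $Z$, leaves a class supported over a proper closed subset of $Z$. By induction on $\dim Z$, the $e_i$ generate $\hh(Q\times Y')$. They are independent because the matrix $\bigl(pr_*(e_ie_j')\bigr)$ over $\hh(Y)$ is the identity modulo a nilpotent ideal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic twists}\label{sec:twists}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove two criteria for infinite generation, one in terms of normalizers and one in terms of fixed points.

\begin{definition}
Let $S=\Gm^r$ and let $\mu=\mu_p^r\subset S$ act on a smooth projective variety $X$. Put $\cX=(X\times S)/\mu$. The generic fibre $X^{\rm gen}$ of $\cX\to S/\mu$ is the {\em generic twist} of $X$.
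\end{definition}

By Lemma~\ref{lem:homog} we have $\hh(X^{\rm gen})=\hh(\cX)$.

Suppose that $\mu$ acts through a homomorphism $\iota\colon\mu\to G$, where $G$ is a connected linear algebraic group acting on $X$. Let $g$ be a rational point of $G$ and let $w$ be an automorphism of $S$ such that $g\iota(a)g^{-1}=\iota(w(a))$ for $a\in\mu$. Then $\sigma[x,s]=[gx,w(s)]$ defines an automorphism of $\cX$.

\begin{proposition}\label{prop:weyl}
There is an extension $E$ of the function field $K$ of $S/\mu$ with the following property. If $R$ is a field and $\sigma$ acts nontrivially on $\hh(\cX)$, then $\hh(X^{\rm gen}_E)$ has infinite dimension.
\end{proposition}

\begin{proof}
Let $\mathcal Z$ be the quotient of $S\times G\times S$ by the free action
\[
(a,b)\cdot(s,\gamma,s')=(as,\ \iota(b)\gamma\iota(a)^{-1},\ bs')
\]
of $\mu\times\mu$. Map it to $S/\mu$ by the first coordinate. It has two sections
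\[
z_0[s]=[s,1,s],\qquad z_1[s]=[s,g,w(s)],
\]
and there is a morphism
\[
\varphi\colon\cX\times_{S/\mu}\mathcal Z\to\cX,\qquad ([x,s],[s,\gamma,s'])\mapsto[\gamma x,s'].
\]
The restriction of $\varphi$ along $z_0$ is the identity, and its restriction along $z_1$ is $\sigma$. The generic fibre $Z$ of $\mathcal Z$ is geometrically isomorphic to $(G\times S)/\mu$, so it is smooth and geometrically connected. Put $E=\bigcup_m K(Z^m)$.

Choose $\xi\in\hh(\cX)$ with $\theta=\sigma^*\xi-\xi\ne0$. By Lemma~\ref{lem:homog}, $\theta$ is nonzero on $X^{\rm gen}$. The class $\zeta=\varphi^*\xi-pr_1^*\xi\in\hh(X^{\rm gen}\times Z)$ restricts to $0$ at $z_0$ and to $\theta$ at $z_1$.

Let $\zeta_i$ be the pull-back of $\zeta$ along the $i$-th projection $Z^m\to Z$. A linear relation $\sum r_i\zeta_i=0$ over $E$ already holds over some $K(Z^m)$. By Lemma~\ref{lem:spec} it holds at the point of $Z^m$ with $i$-th coordinate $z_1$ and all other coordinates $z_0$. This gives $r_i\theta=0$. So the $\zeta_i$ are linearly independent.
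\end{proof}

The second criterion is an analogue of the Smith inequality. We use the equivariant Chow groups of \cite{EG}.

\begin{proposition}\label{prop:smith}
Let $\mu_p$ act on a smooth projective variety $X$, and let $Z$ be a connected component of the fixed locus. If $\Ch(X^{\rm gen})$ is finite, then $\dim\Ch(Z)\le\dim\Ch(X^{\rm gen})$.
\end{proposition}

\begin{proof}
Let $y$ be the first Chern class of the standard character of $\mu_p$. Then $M=\Ch_{\mu_p}(X)$ is a non-negatively graded $\FF_p[y]$-module. Since $\cX$ is the complement of the zero section in the corresponding line bundle over $[X/\mu_p]$, we have $M/yM=\Ch(\cX)=\Ch(X^{\rm gen})$. So $M$ is generated by $\dim\Ch(X^{\rm gen})$ elements.

Let $i\colon Z\to X$ be the inclusion. On $\Ch_{\mu_p}(Z)=\Ch(Z)[y]$ the map $i^*i_*$ is multiplication by the top Chern class of the normal bundle. All weights of this bundle are nonzero, so that class becomes a unit when $y=1$. Therefore $i^*\colon M/(y-1)M\to\Ch(Z)$ is surjective.
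\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quadrics and heights}\label{sec:quadrics}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we apply Proposition~\ref{prop:weyl} to a sum of two Pfister forms. We start with the cohomology of a pencil.

\medskip

For $i=1,2$ let $f_i$ be a regular function on a smooth variety $U_i$ whose zero scheme $D_i$ is a smooth divisor, possibly empty. Put $U=U_1\times U_2$ and $D=D_1\times D_2$. The variety
\[
\tilde U=\{s_1f_1+s_2f_2=0\}\subset U\times\PP^1
\]
is the blow-up of $U$ along $D$, with exceptional divisor $j\colon D\times\PP^1\to\tilde U$. Write $\hh(D\times\PP^1)=\hh(D)\oplus\hh(D)\epsilon$, where $\epsilon$ is the class of a point of $\PP^1$. Let $\rho(\xi)$ be the coefficient of $\epsilon$ in $j^*\xi$. The blow-up formula \cite[Prop.~7.6]{Vi19} gives an exact sequence
\begin{equation}\label{eq:blowup}
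0\to\hh(U)\to\hh(\tilde U)\xrightarrow{\ \rho\ }\hh(D)\to0,
\end{equation}
which is split by $-j_*pr_D^*$. Let $H\subset\tilde U$ be the open subset $s_1s_2\neq0$. Localization gives an exact sequence
\begin{equation}\label{eq:loc}
\hh(D_1\times U_2)\oplus\hh(U_1\times D_2)\to\hh(\tilde U)\to\hh(H)\to0 .
\end{equation}
Each of the two removed fibres meets the exceptional divisor transversally in a copy of $D$. So $\rho$ sends the push-forward of a class on such a fibre to its restriction to $D$. We obtain a surjection
\begin{equation}\label{eq:pencil}
\hh(H)\twoheadrightarrow\operatorname{coker}\bigl(\hh(D_1\times U_2)\oplus\hh(U_1\times D_2)\to\hh(D_1\times D_2)\bigr).
\end{equation}

Let $\pi_m=\langle1,a_1\rangle\otimes\cdots\otimes\langle1,a_m\rangle$ over $k_m=\C(a_1,\ldots,a_m)$. Let $Q_m$ be its projective quadric, and let $C_m$ be the variety of its nonzero isotropic vectors.

\begin{lemma}\label{lem:cone}
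Let $m\ge2$ and $d=2^{m-1}-1$.
\begin{itemize}
\item[(i)] Every class of dimension at most $d$ in $\Omega(C_m)$ is zero.
\item[(ii)] The $\LL$-module $\Omega(C_m)/\LL\cdot1$ surjects onto $I(2,m-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $I=I(2,m-1)$ and let $h$ be the hyperplane class. Then $\Omega(C_m)=\Omega(Q_m)/h$, with dimensions raised by one. The module $\Omega(\bar Q_m)$ has a basis $h^i,l_i$ $(0\le i\le d)$, where $l_i$ is the class of an $i$-dimensional linear subspace and $hl_i=l_{i-1}$.

The motive of $Q_m$ is a sum of $d+1$ twists of the Rost motive. By Vishik and Yagita \cite[Thm.~3.5]{VY}, the cobordism of the Rost motive maps isomorphically onto $\LL\oplus I\subset\LL\oplus\LL$ under extension of scalars. So $\Omega(Q_m)\to\Omega(\bar Q_m)$ is injective with cokernel $(\LL/I)^{d+1}$. The classes $l_0,\ldots,l_d$ generate this cokernel, hence form a basis of it. Thus
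\[
\Omega(Q_m)=\bigoplus_{i=0}^d\LL h^i\ \oplus\ \bigoplus_{i=0}^d I\,l_i .
\]
A class of dimension less than $d$ lies in $\bigoplus_{i<d}I\,l_i$, so it is divisible by $h$. This proves (i). The coefficient of $l_d$ vanishes on $1$ and on multiples of $h$, because $h^{d+1}$ has dimension $d-1$. This proves (ii).
\end{proof}

Call a smooth variety $Y$ over an extension of $\C$ a {\em K\"unneth variety} if
\[
\Omega(Y)\otimes_\LL\Omega(W)\to\Omega(Y\times_\C W)
\]
is bijective for every smooth complex variety $W$. This property is preserved by taking the product with $\mathbb A^N\setminus0$. By Lemma~\ref{lem:homog} it is also preserved by adjoining a variable to the base field.

\begin{lemma}\label{lem:kunneth}
Each $C_m$ is a K\"unneth variety.
\end{lemma}

\begin{proof}
We use induction, starting from $C_0=\emptyset$. If $m\ge2$, then $Q_{m-1}$ splits over the function field of $C_{m-1}$. By Lemma~\ref{lem:LH}, $Q_{m-1}\times C_{m-1}$ is K\"unneth. Dividing by $h$, we see that $C_{m-1}\times C_{m-1}$ is K\"unneth.

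Consider the pencil over $k_{m-1}$ with $U_1=U_2=\mathbb A^{2^{m-1}}\setminus0$ and $f_1=f_2=\pi_{m-1}$. The sequences \eqref{eq:blowup} and \eqref{eq:loc} hold after taking the product with $W$ and are compatible with external products. Hence $\tilde U$ and $H$ are K\"unneth. Let $H'$ be the generic fibre of $a_m=s_2/s_1\colon H\to\Gm$. Scaling the second vector shows that Lemma~\ref{lem:homog} applies to $H\times W$. So $H'$ is K\"unneth.

Now $H'$ is open in $C_m$, and its complement consists of two copies of $(C_{m-1})_{k_m}$. Their cobordism is generated by classes of dimension at most $2^{m-1}-1$, so it pushes forward to zero by Lemma~\ref{lem:cone}(i). Since they are K\"unneth, the same holds after taking the product with $W$. Therefore $\Omega(C_m\times W)=\Omega(H'\times W)$ for all $W$.
\end{proof}

Part (i) of the next theorem is a formal consequence of \cite{SS}. The new assertion is (ii).

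\begin{theorem}\label{thm:quadrics}
Let $n\ge2$.
\begin{itemize}
\item[(i)] If $F$ has height less than $n$ at $2$, then the quadric of every form in $I^{n+1}$ has split $\hh$-motive.
\item[(ii)] There is a field $E$ and a form $q\in I^{n+1}(E)$ of dimension $2^{n+2}$, with quadric $Q$, such that $\hh(Q)$ is finitely generated only if $F$ has height less than $n$ at $2$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We first show that $\hh(Q)\to\hh(\bar Q)$ is onto. The cokernel is finitely generated, so we may assume that $R$ is an algebraically closed field. If $2\neq0$ in $R$, use the transfer from a splitting field of $2$-power degree. Otherwise $F$ has some height $m<n$ and is isomorphic to the law of $K(m)$. The $K(m)$-motive of $Q$ is split because the form lies in $I^{m+2}$ \cite[Prop.~6.18]{SS}. This proves surjectivity.

For general $R$, lift dual bases of $\hh(\bar Q)$ to classes $e_i,e_i'$ on $Q$. The correspondence $\sum e_i'\times e_i$ is geometrically the identity. It is invertible by Rost nilpotence for projective homogeneous varieties in free theories \cite{GV}. So the motive is split.

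(ii) Let $\pi_a$ and $\pi_b$ be copies of $\pi_{n+1}$ in independent variables $a_i$ and $b_i$. Consider
\[
q=s_1\pi_a\perp s_2\pi_b\quad\text{over}\quad K=\C(a,b,s_1,s_2).
\]
Put $V=\C^{2^{n+1}}$. The quadric of $q$ is the generic twist of the sum-of-squares quadric $X\subset\PP(V\oplus V)$ for the diagonal action of $\mu=\mu_2^{2n+4}$ whose characters are the monomial coefficients of $q$. Explicitly,
\[
\cX=\{s_1\pi_a(v)+s_2\pi_b(v')=0\}\subset\PP(V\oplus V)\times\Gm^{2n+4}.
\]
Let $g(v,v')=(v',v)$, and let $w$ exchange $(a,s_1)$ with $(b,s_2)$. The $(-1)$-eigenspaces of $g$ and of the standard generators of $\mu$ have dimension $2^n$ or $2^{n+1}$. So all these elements lie in the connected group $G=\mathrm{SO}(V\oplus V)$. The automorphism $\sigma$ exchanges $(v,a,s_1)$ with $(v',b,s_2)$. Take for $E$ the field of Proposition~\ref{prop:weyl}. It suffices to show that $\sigma$ acts nontrivially on $\hh(\cX)$ when $R$ is a field in which $I(2,n)$ vanishes.

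Consider the pencil over $\C$ with $U_1=U_2=(V\setminus0)\times\Gm^{n+1}$, $f_1=\pi_a(v)$ and $f_2=\pi_b(v')$. Write $\cC=D_1=D_2$. The variety
\[
\mathcal H=\{s_1f_1+s_2f_2=0\}\subset U_1\times U_2\times\Gm^2
\]
is open in a $\Gm$-torsor over $\cX$, and is a trivial $\Gm$-torsor over $H$. So $\hh(\cX)$ surjects onto $\hh(\mathcal H)=\hh(H)$.

The generic fibre of $\cC\to\Gm^{n+1}$ is $C_{n+1}$. By Lemmas~\ref{lem:homog} and~\ref{lem:kunneth}, $\hh(\cC)=\hh(C_{n+1})$ and $\hh(\cC\times\cC)=\hh(\cC)\otimes_R\hh(\cC)$. Since $U_i$ is open in an affine space, every class on $\cC\times U_i$ comes from $\cC$. Thus \eqref{eq:pencil} yields a surjection
\[
\hh(\cX)\twoheadrightarrow M\otimes_RM,\qquad M=\hh(\cC)/R\cdot1 .
\]
The exchange acts on every variety in this construction and fixes $\epsilon$. Hence it induces $x\otimes y\mapsto y\otimes x$ on $M\otimes_RM$.

By Lemma~\ref{lem:cone}(ii), $M$ surjects onto $I(2,n)\otimes_\LL R$. This space has dimension $n$, because $I(2,n)/I(2,n)^2$ is free of rank $n$ over $\LL/I(2,n)$. As $n\ge2$, the exchange is nontrivial.
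\end{proof}

By a {\em twisted Borel variety} of $G$ we mean the twist of $G/B$ by a $G$-torsor over some field.

\begin{corollary}\label{cor:spin}
Let $G$ be $\Spin_m$ with $m\ge13$, or $E_8$, or $G_2\times G_2$. There is a twisted Borel variety $X$ of $G$ such that $\hh(X)$ has infinite dimension whenever $R$ is a field of characteristic $2$ and $F$ has height $2$. In particular, $\Omega(X)$ is not finitely generated and $\CH(X)/2$ is infinite.
\end{corollary}

\begin{proof}
Take $E$, $\pi_a$, $\pi_b$ and $Q$ as above with $n=2$. We choose $X$ over $E$ with two properties: $\pi_a\simeq\pi_b$ over $E(X)$, and $X$ has a point over every field splitting both forms.

For $G_2\times G_2$ use the two octonion algebras with these norm forms. For the other groups, note that $\pi_a\perp-\pi_b$ is Witt equivalent to a $14$-dimensional form $\phi\in I^3(E)$. For $\Spin_m$ add hyperbolic planes to $\phi$ or to a $13$-dimensional subform of $\phi$. For $E_8$ induce the torsor from $\Spin_{14}$, the derived group of a Levi subgroup.

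Over $E(X)$ we have $q\simeq\langle s_1,s_2\rangle\otimes\pi_a\in I^4$. By Theorem~\ref{thm:quadrics}(i) and Lemma~\ref{lem:LH}, $\hh(Q\times X)$ is a finitely generated $\hh(X)$-module.

Let $Y_a,Y_b\subset\PP^4$ be the quadrics of $5$-dimensional subforms of $\pi_a,\pi_b$. Each has class $2\cdot_Fh=v_2h^4$ in $\PP^4$. So $Y=Y_a\times Y_b$ has class $v_2^2\ne0$ in $R$. There is a rational map $Y\dashrightarrow X$; resolve it by a projective birational morphism $\tilde Y\to Y$. The class of $\tilde Y$ is a unit in $\hh(Y)$, so the push-forward $\hh(\tilde Y)\to\hh(Y)$ is onto. It follows that the push-forward $\hh(X)\to R$ is onto. By the projection formula, $\hh(Q)$ injects into $\hh(Q\times X)$. The result follows from Theorem~\ref{thm:quadrics}(ii) and Remark~\ref{rem:finite}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tits algebras and heights}\label{sec:tits}
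%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we construct examples at every prime and prove the converse to the theorem of Quillen and Panin. Put $r=2$ if $p$ is odd and $r=3$ if $p=2$. We need an infinite version of the examples of \cite{STW} and \cite{Me95}, and we give a direct proof.

\begin{lemma}\label{lem:norms}
There are a field $K\supset\C$, an extension $L=K(b_1^{1/p},\ldots,b_r^{1/p})$ of degree $p^r$, and elements $c_1,c_2,\ldots\in K^\times$ such that
\begin{itemize}
\item[(i)] each $c_j$ is a norm from each $K(b_i^{1/p})$;
\item[(ii)] the $c_j$ are linearly independent in $K^\times/K^{\times p}N_{L/K}(L^\times)$;
\item[(iii)] for odd $p$, the symbol algebra $(b_1,b_2)$ of degree $p$ is split.
\end{itemize}
\end{lemma}

\begin{proof}
Put $b_i=x-e_i$ with distinct $e_i\in\C$. For odd $p$ take $e_1=0$ and $e_2=1$; then (iii) will follow from the Steinberg relation. For $p=2$ choose the $e_i$ so that $y^2=b_1b_2b_3$ has no complex multiplication.

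Let $\pi\colon C\to\PP^1$ be the cover obtained by extracting $p$-th roots of all the $b_i$. Let $\Gamma=(\Z/p)^r$ be its group and $J$ the Jacobian of $C$. For a subgroup $\Delta\subset\Gamma$ of order $p$, let $J_\Delta$ be the Jacobian of $C/\Delta$ and let $\pi_\Delta^*\colon J_\Delta\to J$ be the pull-back. Put
\[
\mathfrak a=p\End(J)+\sum_{\gamma\in\Gamma}(\gamma-1)\End(J)+\sum_\Delta\pi_\Delta^*\circ\Hom(J,J_\Delta).
\]

We claim that $1\notin\mathfrak a$. If $p=2$, then $C$ is an unramified cover of $y^2=b_1b_2b_3$, so $\End(J)=\Z$. Each $\gamma$ acts by $\pm1$, and each $\pi_\Delta^*$ is zero or an isogeny of degree $2$. Hence $\mathfrak a=2\Z$.

If $p$ is odd, the fundamental group of $C$ is the commutator subgroup of the triangle group of type $(p,p,p)$. It is the normal closure of one commutator. So $H_1(J,\FF_p)$ is a nonzero cyclic module over the local ring $\FF_p[\Gamma]$, and has a unique maximal submodule. The image of $H_1(J_\Delta,\FF_p)$ is a proper submodule: either $\dim J_\Delta<\dim J$, or both curves have genus one and $\pi_\Delta^*$ is an isogeny of degree $p$. Thus every element of $\mathfrak a$ maps $H_1(J,\FF_p)$ into the maximal submodule. This proves the claim.

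Let $k=\bigcup_m\C(C^m)$, and let $P_j\in C(k)$ be the $j$-th projection. Put $K=k(x)$, $L=k(C)$ and $c_j=x(P_j)-x$. Then $c_j=b_i(P_j)-b_i$, and $b_i(P_j)$ is a $p$-th power in $k$. This gives (i).

We have $J(k)/J(\C)=\bigoplus_j\End(J)$ and $J_\Delta(k)/J_\Delta(\C)=\bigoplus_j\Hom(J,J_\Delta)$. Fix $O\in C(\C)$ above $\infty$. The map $D\mapsto[D-(\deg D)O]$ induces a homomorphism
\[
\delta\colon\operatorname{Div}(C_k)\to\bigoplus_j\End(J)/\mathfrak a .
\]
It kills principal divisors, and the elements $\delta(P_j-O)$ are linearly independent over $\FF_p$ by the claim.

The divisors $D$ with $\pi_*D\equiv0\bmod p$ are generated by multiples of $p$, by differences $\gamma D'-D'$, and by closed points with nontrivial residue extension over $\PP^1_k$. Such a closed point is preserved by a subgroup $\Delta$ acting freely on its geometric points, so it is pulled back from $C/\Delta$. By the definition of $\mathfrak a$, the map $\delta$ kills all three kinds of generators.

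Now $\operatorname{div}c_j=\pi_*(P_j-O)$. If $\prod c_j^{n_j}\in N_{L/K}(f)K^{\times p}$, it follows that $\delta$ kills $\sum n_j(P_j-O)-\operatorname{div}f$. So $p$ divides every $n_j$, which proves (ii).
\end{proof}

Over $E=K((t_1))\cdots((t_r))$ consider the algebra
\begin{equation}\label{eq:A}
A=(b_1,t_1)\otimes\cdots\otimes(b_r,t_r).
\end{equation}
It is a division algebra of degree $p^r$ and exponent $p$. For a twisted Borel variety $X$, identify $\operatorname{Pic}\bar X$ with the weight lattice $\Lambda$, and let $\beta\colon\Lambda\to\operatorname{Br}(E)$ send a weight to its Tits algebra.

\begin{proposition}\label{prop:tits}
If $X$ is a twisted Borel variety over $E$ and the image of $\beta$ is generated by $A$, then $\Ch(X)$ is infinite.
\end{proposition}

\begin{proof}
Let $N\subset E^\times$ be generated by the $p$-th powers and the reduced norms from $A^{\otimes l}$, $0<l<p$. The algebra $A^{\otimes l}$ is Brauer equivalent to $\bigotimes(b_i,t_i^l)$, an iterated twisted Laurent series ring over $L$. Each of its nonzero elements is the product of an element of $L^\times$, a monomial and a principal unit. The reduced norm of the first factor lies in $N_{L/K}(L^\times)$. The reduced norms of the other two are $p$-th powers, since $r\ge2$. So $N\cap K^\times\subset K^{\times p}N_{L/K}(L^\times)$, and the $c_j$ are independent in $E^\times/N$.

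Write $\beta(\lambda)=l(\lambda)[A]$ with $l(\lambda)\in\Z/p$. Define
\[
\psi\colon\Lambda\otimes E^\times\to E^\times/N,\qquad\lambda\otimes c\mapsto c^{\,l(\lambda)}.
\]
By \cite{Me96}, extension of scalars identifies $H^1(X,\mathcal K_2)$ with the kernel of
\[
\Lambda\otimes E^\times\to H^3(E,\mathbb Q/\Z(2)),\qquad\lambda\otimes c\mapsto\beta(\lambda)\cup(c).
\]
This kernel contains every $\lambda\otimes c_j$ by Lemma~\ref{lem:norms}(i). Hence $\psi(H^1(X,\mathcal K_2))$ is an infinite $\FF_p$-vector space.

By \cite{Pa} there are weights $\lambda_i$ such that $K_1(X)$ is the sum of the groups $K_1$ of the algebras $\beta(\lambda_i)$. Its image in $K_1(\bar X)=K_0(\bar X)\otimes\bar E^\times$ consists of sums $\sum[\mathcal L(\lambda_i)]\otimes n_i$, with $n_i$ a reduced norm from $\beta(\lambda_i)$. An element in the first step $K_1(X)^{(1)}$ of the codimension filtration therefore has class $\pm\sum\lambda_i\otimes n_i$ in $H^1(X,\mathcal K_2)$. This class is killed by $\psi$.

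Thus the cokernel of $K_1(X)^{(1)}\to H^1(X,\mathcal K_2)$ has an infinite quotient of exponent $p$. The differentials of the Brown--Gersten--Quillen spectral sequence give this cokernel a finite filtration whose factors are subquotients of $\CH(X)$. So $\CH(X)_{(p)}$ is not finitely generated.
\end{proof}

\begin{theorem}\label{thm:height}
The following conditions on a f.g.l.\ $F$ over $R$ are equivalent:
\begin{itemize}
\item[(i)] $(p,v_1)R=R$ for every prime $p$;
\item[(ii)] $\hh(X)$ is a finitely generated projective $R$-module for every twisted flag variety $X$;
\item[(iii)] $\hh(X)$ is a finitely generated $R$-module for every twisted flag variety $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Let $R'$ be the $R$-algebra classifying isomorphisms from $F$ to the multiplicative law. It is flat by Landweber's exact functor theorem. It is faithfully flat because, by (i), $F$ is isomorphic to the multiplicative law at every geometric point of $\operatorname{Spec}R$. The module $\hh(X)\otimes_RR'\simeq K_0(X)\otimes R'$ is free of finite rank by \cite{Pa}. Descent gives (ii), and (ii) implies (iii).

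Suppose that (i) fails at $p$. For $p=2$, Theorem~\ref{thm:quadrics}(ii) shows that (iii) fails. Let $p$ be odd. We may assume that $R$ is a field in which $p=v_1=0$. By Lazard's classification we may change the coordinate so that $F(x,y)\equiv x+y$ modulo terms of degree $\ge p^2$. Then $\LL\to R$ kills the homogeneous components $\LL_i$ with $0<i\le p^2-2$.

Let $X=\SB(A)$, which has dimension $p^2-1$. The variety of Borel subgroups of $\SL_1(A)$ is an iterated projective bundle over $X$. So $\Ch(X)$ is infinite by Proposition~\ref{prop:tits}.

By Vishik's theorem \cite{Vi15}, $\Omega(X)$ has a homogeneous presentation over $\LL$ with generators in codimensions $0,\ldots,\dim X$ and relations in positive codimensions. The coefficients of the relations lie in the $\LL_i$ with $i\le p^2-2$. Hence $\Omega(X)\otimes_\LL R$ has the same presentation as for the additive law. So $\hh(X)\simeq\Ch(X)\otimes R$ has infinite dimension.
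\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Finiteness for root systems. Applications}\label{sec:roots}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this last section the group is fixed and the theory varies. The torsion indices $t$ of the split simple adjoint groups are as follows \cite{To1}, where $n_2$ is the largest power of $2$ dividing $n$:
\[
\begin{array}{c|c|c|c|c|c|c|c|c}
A_{n-1}&B_n&C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
n&2^n&2n_2&2^{n-1}\text{ or }2^n&2&6&2\cdot3^3&2^3\cdot3&2^6\cdot3^2\cdot5
\end{array}
\]
For the simply connected groups, $t=1$ in types $A$ and $C$, $t=6$ for $E_6$, and $t=12$ for $E_7$. For $\Spin_m$ it is $2$ if $7\le m\le12$, and a higher power of $2$ if $m\ge13$ \cite{To2}.

\begin{lemma}\label{lem:E6}
For $p=3$, the algebra $A$ of \eqref{eq:A} is the Tits class of a torsor under the split adjoint group of type $E_6$.
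\end{lemma}

\begin{proof}
The simply connected group is the isometry group of the cubic form
\[
\det X+\det Y+\det Z-\operatorname{tr}(XYZ)
\]
on triples of $3\times3$ matrices. It contains the cyclic permutation $u_1$ of $X,Y,Z$, and the transformations
\[
(g_1,g_2,g_3)\colon(X,Y,Z)\mapsto(g_1Xg_2^{-1},\,g_2Yg_3^{-1},\,g_3Zg_1^{-1}),\qquad g_i\in\SL_3 .
\]
Let $\omega$ be a primitive cube root of unity. Then $(\omega,\omega,\omega)$ acts trivially and $(1,\omega,\omega^2)$ generates the centre. Let $d=\operatorname{diag}(1,\omega,\omega^2)$ and let $\tau$ be a cyclic permutation matrix. Put
\[
u_2=(1,\tau,\tau^2),\qquad s_1=(\omega,1,1),\qquad s_2=(d,d,d).
\]
All four elements $u_i,s_i$ have order $3$, and $s_1$ commutes with $s_2$. The commutator $[u_i,s_j]$ is trivial for $i\ne j$ and generates the centre for $i=j$. Finally, $[u_1,u_2]=(\tau,\tau,\tau)^{\pm1}$ commutes with $u_1$ and $u_2$.

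We obtain a homomorphism from $P\times(\Z/3)^2$ to the adjoint group, where $P$ is the Heisenberg group of order $27$ and exponent $3$. By Lemma~\ref{lem:norms}(iii), the pair of Kummer characters of $b_1,b_2$ lifts to a homomorphism $\operatorname{Gal}(\bar E/E)\to P$. Together with the characters of $t_1,t_2$ it defines a torsor.

Both factors lift to the simply connected group. So the Tits class is the cup product given by the commutator pairing, namely $\pm(b_1,t_1)\pm(b_2,t_2)$. Replacing $s_i$ by $s_i^{-1}$ if necessary makes both signs positive.
\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:groups}
Let $G$ be a split simple group, adjoint or simply connected, with torsion index $t$. Let $p$ be a prime. If $p=2$, assume that $G$ is not $\Spin_{11}$ or $\Spin_{12}$. The following are equivalent:
\begin{itemize}
\item[(i)] $\CH(X)$ has finite $p$-primary torsion for every twisted Borel variety $X$ of $G$;
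\item[(ii)] $\hh(X)$ is finitely generated for every such $X$ and every o.c.t.\ over a $\Z_{(p)}$-algebra;
\item[(iii)] either $p^2\nmid t$, or $G$ is adjoint, $p=2$ and $8\nmid t$.
\end{itemize}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:finite}, both (i) and (ii) say that $\Ch(X)$ is always finite.

\smallskip
{\em Suppose that {\rm(iii)} fails.} We go through the cases.

For the following adjoint groups we apply Proposition~\ref{prop:tits}. In type $A_{n-1}$ we have $p^r\mid n$, and we use a matrix algebra over $A$ of degree $n$. In type $C_n$ we have $p=2$ and $4\mid n$, and we use a matrix algebra over $A$ of degree $2n$ with a symplectic involution. In types $B_n$ $(n\ge3)$ and $D_n$ $(n\ge4)$ we have $p=2$. A product of three quaternion algebras is the Clifford invariant of a $7$-dimensional form, and of an $8$-dimensional form of trivial discriminant; we add hyperbolic planes to these forms. In type $E_6$ we have $p=3$ and use Lemma~\ref{lem:E6}.

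Corollary~\ref{cor:spin} covers $\Spin_m$ with $m\ge13$, and $E_8$ with $p=2$.

There remain $E_7$ with $p=2$ and $E_8$ with $p=3$. It is enough to treat the simply connected groups. They contain the subgroups of maximal rank $G'=\SL_8/\mu_2$ and $G'=\SL_9/\mu_3$ respectively. In both cases $G'$ is the connected centralizer of its centre, and this centre acts on $G/B$ through a quotient $\mu_p$. Comparison of tangent spaces shows that $G'/(G'\cap B)$ is a connected component of the fixed locus of $\mu_p$.

Since $A$ has degree $p^r$ and exponent $p$, it comes from a $G'$-torsor. Let $Y$ be the twist of $G/B$ by this torsor. Then $\mu_p$ acts on $Y$, and one component of the fixed locus is the variety of Borel subgroups of $\SL_1(A)$. By Propositions~\ref{prop:tits} and~\ref{prop:smith}, $\Ch(Y^{\rm gen})$ is infinite. The generic $\mu_p$-torsor lifts to the centre of $G'$, which is $\mu_4$ or $\mu_3$. So $Y^{\rm gen}$ is a twisted Borel variety of $G$.

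\smallskip
{\em Suppose that {\rm(iii)} holds.} The group $\Ch(X)$ injects under extensions of degree prime to $p$. So we may assume that every finite extension of the base field $k$ has $p$-power degree. If $p\nmid t$, then $X$ is split.

In general, the motive of $X$ with coefficients in $\FF_p$ is a sum of twists of one indecomposable upper motive $\mathcal U$ \cite[Thm.~5.13]{PSZ}. By Rost nilpotence, an endomorphism of $\mathcal U$ with nonzero multiplicity is invertible. Suppose that $Y$ is smooth, projective and integral, and that each of $X$ and $Y$ has a zero-cycle of degree prime to $p$ over the function field of the other. Composing the resulting correspondences shows that $\mathcal U$ is a summand of $(Y,\varpi)$ for any projector $\varpi$ of multiplicity one. It suffices to find such a motive with finite Chow groups modulo $p$.

In types $A$ and $C$ (including $B_2$), take the Severi--Brauer variety $Y$ of the underlying division algebra. Its degree divides $p$, or equals $4$. For $i\le p$, the group $\CH^i(Y)_{(p)}$ is a subquotient of $K_0(Y)_{(p)}$ by Riemann--Roch without denominators, so it is finitely generated. In degree $4$ the remaining group $\CH_0(Y)$ is infinite cyclic \cite{CM}.

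The other cases are $\Spin_m$ $(7\le m\le10)$, $G_2$, $F_4$ and $E_6$ for $p=2$; then $F_4$, simply connected $E_6$, and $E_7$ for $p=3$; and $E_8$ for $p=5$. Over our field $k$ the torsor lifts to the simply connected group, and its Rost invariant is a symbol in $H^3(k,\Z/p)$. Over any extension of $k$, this symbol vanishes exactly when $X$ has a zero-cycle of degree prime to $p$. For these facts see \cite{Ga} and \cite[\S7]{PSZ}, and \cite{Ch} for the last assertion in type $E_8$. We may therefore take for $(Y,\varpi)$ the Rost motive of the symbol. Its Chow groups are finitely generated over $\Z_{(p)}$ by \cite[Thm.~RM.10]{KM13}.
\end{proof}

Taking all primes together gives the following.

\begin{corollary}
All o.c.t.\ are finitely generated on the varieties of Borel subgroups of all groups of a given inner Dynkin type exactly for the following irreducible types:
\begin{itemize}
\item $A_{n-1}$, where $n$ is $1$, $2$ or $4$ times an odd squarefree integer;
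\item $C_n$ with $4\nmid n$;
\item $G_2$ and $F_4$.
\end{itemize}
\end{corollary}

\begin{corollary}
Let $G$ be split, simple and simply connected, and not $\Spin_{11}$ or $\Spin_{12}$. All o.c.t.\ are finitely generated on all twisted Borel varieties of $G$ if and only if the torsion index of $G$ is squarefree.
\end{corollary}

\begin{remark}
The groups $\Spin_{11}$ and $\Spin_{12}$ have torsion index $2$, but the motives of their twisted Borel varieties are in general not sums of Rost motives. We do not know whether finite generation holds for them. Note also that the fields in our examples are not finitely generated, so the results do not bear on Bass's conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNZ} S.~Baek, E.~Neher, K.~Zainoulline. {\em Basic polynomial invariants, fundamental representations and the Chern class map.} Doc. Math. 17 (2012), 135--150.

\bibitem{BZZ} S.~Baek, K.~Zainoulline, C.~Zhong. {\em On the torsion of Chow groups of twisted Spin-flags.} Math. Res. Lett. 20 (2013).

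\bibitem{Ch} V.~Chernousov. {\em A remark on the (mod 5)-invariant of Serre for groups of type $E_8$.} Math. Notes 56 (1994).

\bibitem{CM} V.~Chernousov, A.~Merkurjev. {\em Connectedness of classes of fields and zero-cycles on projective homogeneous varieties.} Compos. Math. 142 (2006).

\bibitem{EG} D.~Edidin, W.~Graham. {\em Equivariant intersection theory.} Invent. Math. 131 (1998), 595--634.

\bibitem{Ga} S.~Garibaldi. {\em Cohomological invariants: exceptional groups and spin groups.} Mem. Amer. Math. Soc. 200 (2009), no.~937.

\bibitem{GV} S.~Gille, A.~Vishik. {\em Rost nilpotence and free theories.} Doc. Math. 23 (2018).

\bibitem{KM90} N.~Karpenko, A.~Merkurjev. {\em Chow groups of projective quadrics.} Leningrad Math. J. 2 (1991), 655--671.

\bibitem{KM13} N.~Karpenko, A.~Merkurjev. {\em On standard norm varieties.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013).

\bibitem{LM} M.~Levine, F.~Morel. {\em Algebraic cobordism.} Springer, 2007.

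\bibitem{MZZ} J.~Malag\'on-L\'opez, K.~Zainoulline, C.~Zhong. {\em Invariants, exponents and formal group laws.} arXiv preprint, 2012.

\bibitem{Me95} A.~Merkurjev. {\em $K$-theory of simple algebras and algebraic groups}, and {\em Certain $K$-cohomology groups of Severi--Brauer varieties.} Proc. Sympos. Pure Math. 58, Parts 1 and 2, Amer. Math. Soc., 1995.

\bibitem{Me96} A.~Merkurjev. {\em The group $H^1(X,K_2)$ for projective homogeneous varieties.} St. Petersburg Math. J. 7 (1996), 421--444.

\bibitem{Pa} I.~Panin. {\em On the algebraic $K$-theory of twisted flag varieties.} $K$-Theory 8 (1994), 541--585.

\bibitem{PSZ} V.~Petrov, N.~Semenov, K.~Zainoulline. {\em $J$-invariant of linear algebraic groups.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 41 (2008), 1023--1053.

\bibitem{Qu} D.~Quillen. {\em Higher algebraic $K$-theory I.} Lecture Notes in Math. 341, Springer, 1973.

\bibitem{Se} P.~Sechin. {\em Chern classes from algebraic Morava $K$-theories to Chow groups.} Int. Math. Res. Not. 2018, no.~15, 4675--4721.

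\bibitem{SS} P.~Sechin, N.~Semenov. {\em Applications of the Morava $K$-theory to algebraic groups.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 54 (2021); arXiv:1805.09059.

\bibitem{STW} D.~Shapiro, J.-P.~Tignol, A.~Wadsworth. {\em Witt rings and Brauer groups under multiquadratic extensions, II.} J. Algebra 78 (1982), 58--90.

\bibitem{To1} B.~Totaro. {\em The torsion index of $E_8$ and other groups.} Duke Math. J. 129 (2005), 219--248.

\bibitem{To2} B.~Totaro. {\em The torsion index of the spin groups.} Duke Math. J. 129 (2005), 249--290.

\bibitem{Vi15} A.~Vishik. {\em Algebraic cobordism as a module over the Lazard ring.} Math. Ann. 363 (2015), 973--983.

\bibitem{Vi19} A.~Vishik. {\em Stable and unstable operations in algebraic cobordism.} Ann. Sci. \'Ec. Norm. Sup\'er. (4) 52 (2019), 561--630.

\bibitem{VY} A.~Vishik, N.~Yagita. {\em Algebraic cobordisms of a Pfister quadric.} J. London Math. Soc. 76 (2007), 586--604.

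\bibitem{VZ} A.~Vishik, K.~Zainoulline. {\em Motivic splitting lemma.} Doc. Math. 13 (2008), 81--96.

\bibitem{Ya} N.~Yagita. {\em K\"unneth formula for graded rings associated to $K$-theories of Rost motives.} arXiv:1805.10613.

\end{thebibliography}

\end{document}
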